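\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Sab}{\mathbf{S}(\mathbf{ab})}
\newcommand{\pol}{\mathcal{P}ol}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
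\newtheorem{remi}[thi]{Remark}
\newtheorem{rem}[thm]{Remark}

\title{On the stable homology of congruence groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be a ring without unit and $e$ the first degree in which it fails
excision. Djament proved that $H_n(GL(I);\Z)$ is a weakly polynomial functor of
degree at most $2\lfloor n/e\rfloor$, and identified its leading part when $e$
divides $n$. We give a short proof which uses no functor homology. Its main
point is that the primitive classes, in any homological degree, form a functor
of degree at most $2$. Suslin's description of $H_e$ is reproved on the way. We
also correct the assertion on the exact degree, which has an exception.

\begin{center}\textbf{R\'esum\'e}\end{center}

Nous donnons une d\'emonstration courte, sans homologie des foncteurs, du
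th\'eor\`eme de Djament sur l'homologie des groupes $GL(I)$. Elle repose sur le
caract\`ere quadratique des classes primitives et redonne le th\'eor\`eme de
Suslin. Nous corrigeons aussi l'assertion portant sur le degr\'e exact.
\end{abstract}

\noindent{\em Keywords:} congruence groups, group homology, polynomial
functors, primitive classes, excision in algebraic $K$-theory.

\medskip

\noindent{\em MSC 2020:} 20J06, 20H05, 18A25, 19D55.

\tableofcontents

\section*{Introduction}

Suslin \cite{Su}, continuing his work with Wodzicki \cite{SW}, determined the
first obstruction to excision in algebraic $K$-theory. Let $I$ be a ring
without unit, let $A=\Z\ltimes I$ be its unitalisation, and put
\[GL_r(I)=\Ker\big(GL_r(A)\to GL_r(\Z)\big).\]
The group $GL_r(\Z)$ acts on $GL_r(I)$ by conjugation. As in \cite{Dj}, we use
the homological form of excision: $I$ is \emph{excisive up to degree $d$} if
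$GL_\infty(\Z)$ acts trivially on $H_n(GL_\infty(I);\Z)$ for all $n\le d$.
Write $\gl_r(T)$ for the $r\times r$ matrices with entries in an abelian group
$T$.

\begin{thi}[Suslin]\label{thS}
Let $e\le\infty$ be the infimum of the $i>0$ such that $\Tor_i^A(\Z,\Z)\ne0$.
\begin{enumerate}
\item The ring $I$ is excisive in degrees $<e$.
\item If $e$ is finite and $T=\Tor^A_e(\Z,\Z)$, there are equivariant maps
$H_e(GL_r(I);\Z)\to\gl_r(T)$, compatible as $r$ grows, such that
$GL_\infty(\Z)$ acts trivially on the kernel and the cokernel of their colimit.
In particular excision fails in degree $e$.
\end{enumerate}
\end{thi}

The higher degrees are best described functorially. Let $\Sab$ be the category
of finitely generated free abelian groups, a morphism being a monomorphism
together with a retraction. Then $H_n(GL(I);\Z)$ and $\gl(T)$ are functors on
$\Sab$. Let $\pol_d$ be the class of weakly polynomial functors of degree at
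most $d$ in the sense of Djament and Vespa \cite{DV} (see \S\,\ref{s-pol}). Our
purpose is a new proof of the main theorem of \cite{Dj}.

\begin{thi}[Djament {\cite[Th\'eor\`eme~2]{Dj}}]\label{thD}
Suppose that $I$ is not excisive. Let $e>0$ be the first degree in which
excision fails, and let $T=\Tor^A_e(\Z,\Z)$.
\begin{enumerate}
\item For $n>0$, the functor $H_n(GL(I);\Z)$ is weakly polynomial of degree at
most $2\lfloor n/e\rfloor$.
\item For $m\ge1$, there is an isomorphism modulo $\pol_{2m-2}$
\[H_{me}(GL(I);\Z)\simeq\big(\gl(T)^{\otimes m}\big)_{\Sy_m},\]
where the permutation action of $\Sy_m$ is twisted by the sign if $e$ is odd.
\item The degree of $H_{me}(GL(I);\Z)$ is exactly $2m$, unless $m\ge2$ and $T$
is a divisible torsion group. In that case it is at most $2m-2$.
\end{enumerate}
\end{thi}

\begin{remi}
In \cite{Dj} the third assertion is stated without the exception, but the
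exception does occur. Take $I=\Q/\Z$ with zero multiplication. Then
$I/I^2\neq0$, so $e=1$. The group $GL_r(I)$ is $(\Q/\Z)^{r^2}$, and its second
homology, being its exterior square, is zero. So $H_2(GL(I);\Z)$ does not have
degree $4$. Assertion~3 establishes the original claim whenever it is true.
\end{remi}

The proof has three steps.
\begin{itemize}
\item The matrices $g\oplus g$ commute with $GL_2(\Z)$. On a primitive homology
class this gives a four-term relation, which forces the primitive classes to
have degree at most $2$. The coproduct embeds the remaining part of $H_n$ in a
functor built from lower homology groups, and the degree bound follows by
induction.
\item The first nonzero homology group of $GL_\infty(I)$ with coefficients in
the columns $I^\infty$ is annihilated by $I$. This identifies it with
$T^\infty$ and leads to Theorem~\ref{thS}, which we therefore do not assume.
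\item Suslin's map is evaluation on a cohomology class. The cup powers of this
class give the isomorphisms in Theorem~\ref{thD}.
\end{itemize}
The only tools are the K\"unneth formula, standard homological algebra of groups
and the definition of cross effects. The proof in \cite{Dj} rests on a spectral
sequence involving derived Kan extensions, a derived tensor product along the
direct sum, a comparison theorem of Scorichenko type for hermitian categories,
and the classification of polynomial functors in \cite{DV}. None of these is
needed here. That machinery also gives an extension of Theorem~\ref{thD} to
additive categories with duality \cite[\S\,2.5]{Dj}, which we do not treat.

\paragraph*{Relation with earlier results}
Charney \cite{Ch} brought out the role of the action of $GL_r(\Z)$ in stability
questions for congruence groups. Polynomiality under finiteness hypotheses is
due to Putman \cite{Pu}, Church--Ellenberg--Farb--Nagpal \cite{CEFN},
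Church--Ellenberg \cite{CE} and Church--Miller--Nagpal--Reinhold \cite{CMNR}.
Calegari \cite{Cal} treated ideals of $\Z$. The bound $2n$ for an arbitrary $I$
was conjectured in \cite{DV} and proved in \cite{Dj}. Later work on stable
ranges, such as \cite{Ba}, quotes it from there, and we know of no other proof.
Tamme \cite{Ta} gave a categorical proof of Suslin's $K$-theoretic excision
theorem.

Several of our ingredients are borrowed. Comparing $g\oplus g$ with its
conjugates is Quillen's device for affine groups \cite{Qu}; see also Betley's
vanishing theorem \cite{Be}. Lemma~\ref{l-tens} is a variant of that argument
for rings without unit. Controlling transvections by the homology of the affine
group comes from \cite[Proposition~1.5]{SW}. Multiplication by an element of the
ideal on the homology of affine groups is used, for commutative rings, by Kerz,
Strunk and Tamme \cite[\S\,4]{KST}. The class $\theta$ below is a form of
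Suslin's map. Products and coproducts already serve in \cite[\S\,2.5]{Dj} to
describe the leading part, and the map $g\mapsto g\oplus g$ is used there to
pass from linear to hermitian groups. What we believe to be new is
Proposition~\ref{p-prim} and the route to Suslin's theorem through
Propositions~\ref{p-aff} and~\ref{p-tor}.

\paragraph*{Organisation of the article}
Section~\ref{s1} collects elementary facts on polynomial degree and ends with
the bound on primitive classes. Section~\ref{s2} computes the first homology
group with coefficients in columns (\S\S\,\ref{s-van}--\ref{s-aff}), then proves
Theorem~\ref{thS} (\S\,\ref{s-first}) and Theorem~\ref{thD} (\S\,\ref{s-main}).

\subsubsection*{General conventions and notation}

Homology is integral unless coefficients are shown. Unadorned $\otimes$ and
$\Tor=\Tor_1$ are over $\Z$. We write $C_*(G;N)$ for the bar complex, and
homology with coefficients in a complex means hyperhomology. The free abelian
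group on a set $S$ is $\Z^S$, with basis $\ep_i$, coordinate forms $\ep_i^*$ and
matrix units $E_{ij}=\ep_i\ep_j^*$. The index set of $\Z^\infty$ is
$\{1,2,\dots\}$.

A morphism $V\to V'$ of $\Sab$ is a pair $(u,f)$ of linear maps $u:V\to V'$ and
$f:V'\to V$ with $fu=1$. Let $\Gamma(V)$ be the group of invertible elements
$1+X$ of $\End(V)\otimes A$ with $X\in\End(V)\otimes I$. Thus
$\Gamma(\Z^r)=GL_r(I)$, and $(u,f)$ acts by $1+X\mapsto1+uXf$. We abbreviate the
functor $V\mapsto H_n(\Gamma(V))$ to $H_n$. For a countable set $S$, the value
of a functor on $\Z^S$ is the colimit of its values over the finite subsets of
$S$. A morphism $V\to\Z^\infty$ means a morphism to some $\Z^r$.

\section{Formal framework for the degree bound}\label{s1}

\subsection{Polynomial functors}\label{s-pol}

\begin{defi}[\cite{DV}]
Let $F:\Sab\to\Ab$ be a functor. Put $F_\infty=\colim_rF(\Z^r)$, and call $F$
\emph{stably zero} if $F_\infty=0$. Let $\tau F(V)=F(\Z\oplus V)$ and let
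$\delta F$ be the cokernel of $F\to\tau F$. We write $\deg F\le d$, or
$F\in\pol_d$, if $\delta^{d+1}F$ is stably zero.
\end{defi}

(In \cite{DV} differences are taken along all objects. This gives the same
notion, since every object is a sum of copies of $\Z$.) The kernel of
$F\to\tau F$ is stably zero. By the snake lemma, $\delta$ is therefore exact up
to stably zero functors. Hence $\pol_d$ is closed under subfunctors, quotients,
extensions and $\tau$. A map is \emph{injective}, \emph{surjective} or
\emph{bijective modulo $\pol_d$} if its kernel, its cokernel or both lie in
$\pol_d$. We say that an element of $F_\infty$ \emph{avoids} the index $i$ if it
comes from $F(\Z^S)$ for a finite set $S$ not containing $i$.

\begin{lm}\label{l-deg}
\begin{enumerate}
\item One has $\deg F\le d$ if and only if $F_\infty$ is spanned by elements
each of which avoids one of $1,\dots,d+1$.
\item One has $\deg F\le0$ if and only if $GL_\infty(\Z)$ acts trivially on
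$F_\infty$.
\item If $\deg F\le a$ and $\deg F'\le b$, with $a,b\geq0$, then $F\otimes F'$
and $\Tor(F,F')$ have degree at most $a+b$.
\item Tensoring with a functor of degree at most $b$ takes maps bijective modulo
$\pol_a$ to maps bijective modulo $\pol_{a+b}$.
\end{enumerate}
\end{lm}

\begin{proof}
1. By construction, $(\delta^kF)_\infty$ is the quotient of $F_\infty$ by the
span of the elements avoiding one of $1,\dots,k$.

2. If the action is trivial, a permutation shows that every element avoids $1$.
Conversely, if $\deg F\le0$, then $F\to\tau F$ is stably bijective, and so is
$F\to\tau^rF$ for all $r$. Every element of $F_\infty$ thus comes from indices
greater than $r$, and is fixed by $GL_r(\Z)$.

3. Let $B$ denote $\otimes$ or $\Tor$. If $F$ or $F'$ is stably zero, so is
$B(F,F')$. In general, $\delta B(F,F')$ is the cokernel of the composite
\[B(F,F')\to B(\tau F,F')\to B(\tau F,\tau F').\]
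Up to stably zero functors, the cokernels of these two arrows embed in
$B(\delta F,F')$ and $B(\tau F,\delta F')$. Conclude by induction on $a+b$.

4. This follows from 3 and the long exact sequence of $\Tor$.
\end{proof}

\subsection{Tensor powers of $\gl$}

Fix an abelian group $T$. Let $\g=\gl(T)$ be the functor
$V\mapsto\End(V)\otimes T$, on which $(u,f)$ acts by $X\mapsto uXf$. For
$m\ge1$, the group $\g^{\otimes m}(\Z^r)$ is the direct sum of the subgroups
\[E_{i_1j_1}\otimes\dots\otimes E_{i_mj_m}\otimes T^{\otimes m},\]
so $\deg\g^{\otimes m}\le2m$. An element of such a summand is \emph{generic} if
the $2m$ indices are distinct. Let $\Sy_m$ permute the factors of
$\g^{\otimes m}$, with or without a twist by the sign. Write $S^m$ for the
coinvariants and $D^m$ for the invariants.

\begin{lm}\label{l-gl}
\begin{enumerate}
\item For every subgroup $\mathfrak H$ of $\Sy_m$, the norm
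$N:(\g^{\otimes m})_{\mathfrak H}\to(\g^{\otimes m})^{\mathfrak H}$ is bijective
modulo $\pol_{2m-2}$.
\item If $U\subset\g^{\otimes m}$ is a subfunctor and $U_\infty$ contains the
generic elements, then $\deg(\g^{\otimes m}/U)\le2m-2$.
\item If $T^{\otimes m}\ne0$, then $S^m$ has degree exactly $2m$.
\end{enumerate}
\end{lm}

\begin{proof}
1. On $\Z^r$ the norm is a direct sum over the $\mathfrak H$-orbits of
multi-indices, and it is bijective on free orbits. A multi-index in any other
orbit has two equal pairs $(i_k,j_k)$, so it involves at most $2m-2$ indices.
The corresponding summands of the kernel and cokernel come from those indices.
Apply Lemma~\ref{l-deg}.1.

2. By Lemma~\ref{l-deg}.1, it is enough to consider a nongeneric element $w$ of
a summand which involves all of $1,\dots,2m-1$. Exactly one of these indices,
say $i$, occurs twice, and $k=2m$ does not occur. Write each matrix unit as a
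vector times a covector, and display only the two places where $i$ occurs. The
transvection $h=1+E_{ik}$ leaves the other places unchanged, and
\begin{align*}
(h-1)(\ep_k\otimes\ep_i)&=\ep_i\otimes\ep_i,\\
(h-1)(\ep_i^*\otimes\ep_k^*)&=-\ep_k^*\otimes\ep_k^*,\\
(h-1)(\ep_k\otimes\ep_i^*)&=\ep_i\otimes\ep_i^*-\ep_k\otimes\ep_k^*
-\ep_i\otimes\ep_k^*.
\end{align*}
The left-hand sides lie in $U_\infty$. If $i$ occurs in two vectors or in two
covectors, then $w\in U_\infty$; in the second case, exchange $i$ and $k$.
Otherwise $w$ is congruent modulo $U_\infty$ to the tensor obtained by replacing
$i$ with $k$, which avoids $i$.

3. The group $(\delta^{2m}S^m)_\infty$ is the sum of the contributions of the
orbits of multi-indices involving all of $1,\dots,2m$. These orbits are free,
and each contributes a copy of $T^{\otimes m}$.
\end{proof}

\subsection{Primitive classes}\label{s-prim}

For $n>0$, put
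\[W_n(V)=H_n\big(B\Gamma(V)\times B\Gamma(V),\,B\Gamma(V)\vee B\Gamma(V)\big).\]
The K\"unneth formula gives an exact sequence of functors
\begin{equation}\label{e-kun}
0\to\bigoplus_{\substack{i+j=n\\ i,j>0}}H_i\otimes H_j\to W_n\to
\bigoplus_{\substack{i+j=n-1\\ i,j>0}}\Tor(H_i,H_j)\to0 .
\end{equation}
The diagonal induces a map $\bar\Delta:H_n\to W_n$, whose kernel $P_n$ is the
functor of \emph{primitive classes}. If $x\in P_n(V)$, its image under the
diagonal is $x\times1+1\times x$. Consequently, if two homomorphisms
$\alpha,\alpha'$ from $\Gamma(V)$ to some group have commuting images, then
$(\alpha\alpha')_*x=\alpha_*x+\alpha'_*x$.

Fix $x\in P_n(V)$. For a morphism $(u,f):V\to\Z^\infty$, let
$\br{u,f}\in(P_n)_\infty$ be the image of $x$. Call $(u,f)$ and $(u',f')$
\emph{orthogonal} if $fu'=0$ and $f'u=0$. The two associated homomorphisms then
commute, and their product is $1+X\mapsto1+uXf+u'Xf'$. Now
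\[uXf+u'Xf'=(u+u')Xf+u'X(f'-f)=uX(f+f')+(u'-u)Xf',\]
and each of the last two expressions again comes from an orthogonal pair of
morphisms. So, for orthogonal $(u,f)$ and $(u',f')$,
\begin{align}
\br{u+u',f}-\br{u,f}&=\br{u',f'}-\br{u',f'-f},\label{e-u}\\
\br{u,f+f'}-\br{u,f}&=\br{u',f'}-\br{u'-u,f'}.\label{e-f}
\end{align}

\begin{pr}\label{p-prim}
Let $n>0$.
\begin{enumerate}
\item The functor $P_n$ has degree at most $2$.
\item Let $K\subset P_n$ be a subfunctor such that, for all $V$ and all
$x\in K(V)$, the class $\br{u,f}$ does not depend on $f$. Then $\deg K\le0$.
\end{enumerate}
\end{pr}

\begin{proof}
1. We first show that $\br{u,f}$ is an affine function of $u$ when $f$ is fixed.
Let $a:V\to\Z^\infty$ satisfy $fa=0$, and choose a morphism $(u',f')$ supported
on indices which occur in none of $u$, $f$, $a$. Apply (\ref{e-u}) to the pair
$(u,f)$, $(u'+a,f')$ and to the pair $(u+a,f)$, $(u',f')$. Subtracting gives
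\[\br{u+a,f}-\br{u,f}
=\br{u'+a,f'}-\br{u'+a,f'-f}-\br{u',f'}+\br{u',f'-f}.\]
The right-hand side does not involve $u$, and the same $(u',f')$ can be used for
any two choices of $u$. Hence, if $fa=fa'=0$,
\begin{equation}\label{e-aff}
\br{u+a+a',f}-\br{u+a,f}-\br{u+a',f}+\br{u,f}=0 .
\end{equation}
In the same way, (\ref{e-f}) shows that $\br{u,f}$ is affine in $f$ when $u$ is
fixed.

Now let $V=\Z^r$ with $r\ge3$. For $i=1,2,3$, put $i'=r+i$ and consider the four
morphisms $z_i^0,\dots,z_i^3:\Z\ep_i\to\Z\ep_i\oplus\Z\ep_{i'}$ given by the
following vectors and covectors:
\[(\ep_i,\ep_i^*),\qquad(\ep_i,\ep_i^*+\ep_{i'}^*),\qquad
(\ep_{i'},\ep_i^*+\ep_{i'}^*),\qquad(\ep_{i'},\ep_{i'}^*).\]
Each step in this list changes only the vector or only the covector. Let
$\varphi(k_1,k_2,k_3)$ be the image of $x$ under
$z_1^{k_1}\oplus z_2^{k_2}\oplus z_3^{k_3}\oplus\mathrm{id}$.

In any unit cube of the grid $\{0,1,2,3\}^3$, two of the three directions both
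change only $u$, or both change only $f$. By (\ref{e-aff}) or its analogue for
$f$, the alternating sum of $\varphi$ vanishes on the two faces spanned by those
directions, hence on the cube. Summing over the $27$ unit cubes, we find that
the alternating sum of $\varphi$ over $\{0,3\}^3$ is zero. But
$\varphi(0,0,0)$ is the stable class of $x$, and each of the seven other terms
avoids $1$, $2$ or $3$. Lemma~\ref{l-deg}.1 gives $\deg P_n\le2$.

2. Write $\br u$ for $\br{u,f}$. If $(u,f)$ and $(u',f')$ are orthogonal,
(\ref{e-u}) gives $\br u=\br{u+u'}$, and by symmetry $\br{u'}=\br{u+u'}$. Any
two morphisms are orthogonal to a common third one, so $\br u$ does not depend
on $u$ either. Thus $GL_\infty(\Z)$ acts trivially on $K_\infty$.
\end{proof}

\begin{cor}\label{c-bound}
Let $d\ge1$ be an integer such that $\deg H_i\le0$ for $0<i<d$. Then
$\deg H_n\le2\lfloor n/d\rfloor$ for all $n>0$. In particular $\deg H_n\le2n$
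for every $I$.
\end{cor}

\begin{proof}
Use induction on $n$; we may assume $n\ge d$. By (\ref{e-kun}) and
Lemma~\ref{l-deg}.3, the functor $W_n$ has degree at most
$2\lfloor n/d\rfloor$. It contains $H_n/P_n$, and
$\deg P_n\le2\le2\lfloor n/d\rfloor$.
\end{proof}

\begin{rem}
If $I$ is an ideal of any ring $R$, the kernel of $GL_r(R)\to GL_r(R/I)$ is
$GL_r(I)$. By Lemma~\ref{l-deg}.1, the degree depends only on the underlying
$FI$-module. So the corollary applies to all these congruence groups.
\end{rem}

\section{Identification of the leading terms}\label{s2}

\begin{nota}
In this section, $e$ and $T$ are defined by $\Tor$ as in Theorem~\ref{thS}. Put
$\Gamma=\Gamma(\Z^\infty)$. For a left $A$-module $N$, let
$N^\infty=\Z^\infty\otimes N$ be the $\Gamma$-module of columns, and put
$M=I^\infty$. Right multiplication makes $H_*(\Gamma;M)$ a right $A$-module. For
$j\ge0$ we consider the condition
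\[(\mathrm V_j)\qquad H_p(\Gamma;M)=0\quad\text{for all }p<j,\]
which is empty for $j=0$.
\end{nota}

We shall twice use the fact that \emph{enlarging an infinite index set is
injective} on any functor defined as a colimit over finite subsets. Indeed, let
$S\subset S'$ with $S$ infinite. Suppose that a class defined on a finite set
$S_0\subset S$ dies on a finite set $S_1$ with $S_0\subset S_1\subset S'$. There
is an injection $S_1\to S$ which is the identity on $S_0$, so the class already
dies on $S$.

\subsection{Two vanishing lemmas}\label{s-van}

\begin{lm}\label{l-tens}
Assume $(\mathrm V_j)$. Let $Y:\Ab\to\Ab$ be a functor which commutes with
filtered colimits and whose values are free. Then
$H_p(\Gamma;M\otimes Y(M))=0$ for $p<j$.
\end{lm}

\begin{proof}
Put $Z=M\otimes Y(M)$. Let $p<j$, and assume by induction that $H_*(\Gamma;Z)$
vanishes in degrees below $p$. Put $\Gamma'=\Gamma(\Z^\infty\oplus\Z^\infty)$
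and $Z'=(M\oplus M)\otimes Y(M\oplus M)$, and let $i_1,i_2:M\to M\oplus M$ be
the inclusions. For $a\in\Z i_1+\Z i_2$, the homomorphism $g\mapsto g\oplus g$
and the coefficient map $a\otimes Y(i_1)$ induce a map
\[\phi_a:H_p(\Gamma;Z)\to H_p(\Gamma';Z'),\]
which depends additively on $a$.

The map $\phi_{i_2}$ factors through $H_p(\Gamma\times\Gamma;M\otimes Y(M))$,
where one copy of $\Gamma$ acts on $M$ and the other on $Y(M)$. This group is
zero by $(\mathrm V_j)$ and the K\"unneth formula, so $\phi_{i_2}=0$. The
element of $GL_2(\Z)$ which fixes $i_1$ and sends $i_2$ to $i_1+i_2$ acts on the
pair $(\Gamma',Z')$ and commutes with all $g\oplus g$. It carries $\phi_{i_2}$
to $\phi_{i_1+i_2}$, which is therefore zero. By additivity $\phi_{i_1}=0$.

On the other hand, $\phi_{i_1}$ is the composite
\[H_p(\Gamma;Z)\to H_p(\Gamma\times\Gamma;Z)\to H_p(\Gamma';Z'),\]
where the first arrow is induced by the diagonal and the second copy of $\Gamma$
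acts trivially on $Z$. By the induction hypothesis and the K\"unneth formula,
the first projection $\Gamma\times\Gamma\to\Gamma$ is bijective on $H_p(-;Z)$.
Its two sections $g\mapsto(g,g)$ and $g\mapsto(g,1)$ thus induce the same map.
So $\phi_{i_1}$ is induced by an enlargement of the index set, and is injective.
Hence $H_p(\Gamma;Z)=0$.
\end{proof}

Let $M_\bullet\to M$ be the standard simplicial resolution by free abelian
groups: $M_0=\Z[M]$ and $M_{k+1}=\Z[M_k]$. It is functorial in $M$, hence
$\Gamma$-equivariant.

\begin{lm}\label{l-ext}
Assume $(\mathrm V_j)$. Then $H_p(\Gamma;\Lambda^qM_\bullet)=0$ for all $p<j$
and $q\ge1$.
\end{lm}

\begin{proof}
More generally, let $F$ be a functor from finitely generated free abelian groups
to $\Ab$ which satisfies $F(0)=0$ and is polynomial in the classical sense of
\cite[Chapter~II]{EML}. Extend it to all free abelian groups by filtered
colimits, and put $h_p(F)=H_p(\Gamma;F(M_\bullet))$. Short exact sequences of
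functors give long exact sequences for $h_*$. We show that $h_p(F)=0$ for $p<j$.

Suppose first that $F(W)=W^{\otimes q}\otimes D$, with $q\ge1$ and $D$ free.
Then $F(M_\bullet)$ is quasi-isomorphic to
$M\otimes M_\bullet^{\otimes(q-1)}\otimes D$, and Lemma~\ref{l-tens} applies to
each term of this complex.

In general, use induction on $p$, and for fixed $p$ on the degree $q$ of $F$. If
$q=0$ then $F=0$. If $q\ge1$, the cross effect $cr_qF$ is additive in each
variable, so
\[cr_qF(W,\dots,W)=W^{\otimes q}\otimes cr_qF(\Z,\dots,\Z).\]
The sum $W^{\oplus q}\to W$ maps this functor to $F(W)$, and the map is
surjective on $q$-th cross effects. Choosing a free group $D$ which maps onto
$cr_qF(\Z,\dots,\Z)$, we get an exact sequence
\[0\to F'(W)\to W^{\otimes q}\otimes D\to F(W)\to F''(W)\to0 .\]
Here $F'$ and $F''$ are polynomial and vanish at $0$, and $F''$ has degree less
than $q$. By induction $h_{p-1}(F')=0$ and $h_p(F'')=0$, whence $h_p(F)=0$.
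\end{proof}

\subsection{The affine group and homology with coefficients in columns}
\label{s-aff}

Add an index $0$, and put $\Gamma^+=\Gamma(\Z\ep_0\oplus\Z^\infty)$ and
$M^+=\ep_0I\oplus M$. The affine group is
\[G=\left\{\begin{pmatrix}1&0\\ w&g\end{pmatrix}: w\in M,\ g\in\Gamma\right\}
=M\rtimes\Gamma\ \subset\ \Gamma^+.\]
Let $\overline H_n(G)$ be the kernel of the projection $H_n(G)\to H_n(\Gamma)$.
The action on columns gives an exact sequence of $G$-modules
\begin{equation}\label{e-seq}
0\to M\to\Z\ep_0\oplus M\to\Z\to0,
\end{equation}
in which $G$ acts on $M$ through $\Gamma$. Let $\partial:H_n(G)\to H_{n-1}(G;M)$
be its connecting map.

\begin{pr}\label{p-aff}
Assume $(\mathrm V_j)$.
\begin{enumerate}
\item The inclusion and the projection induce inverse isomorphisms between
$H_j(\Gamma;M)$ and $H_j(G;M)$.
\item One has $\overline H_n(G)=0$ for $n\le j$, and
$\partial:\overline H_{j+1}(G)\to H_j(G;M)$ is bijective.
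\item The right $A$-module $H_j(\Gamma;M)$ is annihilated by $I$.
\end{enumerate}
\end{pr}

\begin{proof}
Since $G=M\rtimes\Gamma$, we have $H_*(G;N)=H_*(\Gamma;C_*(M;N))$, naturally in
the $G$-module $N$. Write $C_*(M)=\Z\oplus\overline C_*(M)$, where
$\overline C_*(M)$ is the part of positive degree.

1. We have $C_*(M;M)=M\oplus(M\otimes\overline C_*(M))$. The second summand lies
in positive degrees, and each of its terms has the form $M\otimes Y(M)$. By
Lemma~\ref{l-tens}, it contributes nothing in degrees $\le j$.

2. We have $\overline H_*(G)=H_*(\Gamma;\overline C_*(M))$, and we may replace
$\overline C_*(M)$ by the total complex of $\overline C_*(M_\bullet)$. The free
abelian group $M_k$ has homology $\Lambda^*M_k$, so there is a spectral sequence
\[E^2_{p,q}=H_p(\Gamma;\Lambda^qM_\bullet)\Rightarrow\overline H_{p+q}(G)
\qquad(q\ge1).\]
By Lemma~\ref{l-ext}, $E^2_{p,q}=0$ for $p<j$. Hence $\overline H_n(G)=0$ for
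$n\le j$, and the edge map $\overline H_{j+1}(G)\to E^2_{j,1}=H_j(\Gamma;M)$ is
bijective.

This edge map is induced by $\overline C_1(M)\to M$, $[w]\mapsto w$. Now apply
$C_*(M;-)$ to (\ref{e-seq}). The resulting sequence of complexes is
$\Gamma$-equivariantly split in each degree, and its connecting chain map sends
$[w]$ to $\pm w\in C_0(M;M)$. So, up to sign, the edge map is $\partial$
followed by the projection to $H_j(\Gamma;M)$. Conclude by 1.

3. Let $z\in H_j(\Gamma;M)$ and $a\in I$. By 2, the image of $z$ in $H_j(G;M)$
lies in the image of $\partial$, so it dies in $H_j(G;\Z\ep_0\oplus M)$. Right
multiplication by $a$ is a $G$-map $\Z\ep_0\oplus M\to M^+$. Therefore $za$ dies
in $H_j(G;M^+)$, hence in $H_j(\Gamma^+;M^+)$. Enlarging the index set is
injective, so $za=0$.
\end{proof}

Choose a resolution $L\to I$ by free left $A$-modules and put
$\overline L=L/IL$. Then
\[H_p(\overline L)=\Tor_p^A(\Z,I)=\Tor^A_{p+1}(\Z,\Z).\]
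The group $\Gamma$ acts trivially on $\overline L^\infty$. For $j<e$, the
complex $\overline L$ has no homology below degree $j$, and we obtain a map
\[\rho_j:H_j(\Gamma;M)=H_j(\Gamma;L^\infty)\to H_j(\Gamma;\overline L^\infty)
=\Tor^A_{j+1}(\Z,\Z)^\infty .\]

\begin{pr}\label{p-tor}
For every $j<e$, condition $(\mathrm V_j)$ holds and $\rho_j$ is bijective.
\end{pr}

\begin{proof}
Let $j<e$ and assume $(\mathrm V_j)$. Since $IL=I\otimes_AL$, we have
\[C_*(\Gamma;(IL)^\infty)=C_*(\Gamma;M)\otimes_AL.\]
This complex has no homology below degree $j$, and its homology in degree $j$ is
$H_j(\Gamma;M)\otimes_AI$. The sequence $0\to IL\to L\to\overline L\to0$ thus
yields an exact sequence
\[H_j(\Gamma;M)\otimes_AI\to H_j(\Gamma;M)\xrightarrow{\ \rho_j\ }
\Tor^A_{j+1}(\Z,\Z)^\infty\to0 .\]
The first arrow is multiplication, which is zero by Proposition~\ref{p-aff}.3.
So $\rho_j$ is bijective. If $j+1<e$, its target is zero and
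$(\mathrm V_{j+1})$ follows. Conclude by induction from $j=0$.
\end{proof}

\subsection{The first non-excisive degree}\label{s-first}

Suppose that $e$ is finite, and let $\g=\gl(T)$, with the action of $\Sy_m$ on
$\g^{\otimes m}$ twisted by the sign if $e$ is odd. The cycles of $\overline L$
form a direct summand, as $\overline L$ is a complex of free abelian groups. So
there is a chain map from $\overline L$ to $T$, placed in degree $e-1$, which
induces the identity on $H_{e-1}$. It defines a class $c\in\Ext_A^{e-1}(I,T)$,
where $I$ acts by zero on $T$. Let $\gamma\in\Ext^e_A(\Z,T)$ be the Yoneda
product of $c$ with the extension $0\to I\to A\to\Z\to0$.

The functor $N\mapsto V\otimes N$ from left $A$-modules to $\Gamma(V)$-modules
is exact. It sends $\gamma$ to a class
\[\theta=\theta_V\in\Ext^e_{\Gamma(V)}(V,V\otimes T)=H^e(\Gamma(V);\g(V)),\]
the coefficients being trivial modules. For $V\oplus V'$, this functor restricts
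on $\Gamma(V)\times\Gamma(V')$ to the direct sum of the functors for $V$ and
$V'$. Hence
\begin{equation}\label{e-add}
\theta_{V\oplus V'}|_{\Gamma(V)\times\Gamma(V')}
=\mathrm{pr}_1^*\theta_V+\mathrm{pr}_2^*\theta_{V'},
\end{equation}
with $\g(V)$ and $\g(V')$ embedded as diagonal blocks. Restricting further to
$\Gamma(V)$ kills the second term, since $e>0$. As $\theta$ is clearly
compatible with isomorphisms, it is natural on $\Sab$. Evaluation on the cup
power $\theta^m$ therefore gives a map of functors
\[\theta_m:H_{me}\to D^m\subset\g^{\otimes m},\]
whose values are invariant by graded commutativity.

Let $\beta:H_e(\Gamma(V);V)\to H_{e-1}(\Gamma(V);V\otimes I)$ be the connecting
map of $0\to V\otimes I\to V\otimes A\to V\to0$. Let
$\rho:H_{e-1}(\Gamma(V);V\otimes I)\to V\otimes T$ be induced by $c$; for
$V=\Z^\infty$ it is $\rho_{e-1}$. By the definition of $\gamma$,
\begin{equation}\label{e-col}
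\theta_1(x)\,v=\pm\rho\,\beta(x\otimes v)\qquad(x\in H_e(\Gamma(V)),\ v\in V).
\end{equation}

\begin{lm}\label{l-col}
The composite of $\overline H_e(G)\to H_e(\Gamma^+)$ with $\theta_1$ is a
bijection onto the group of matrices $w\ep_0^*$, $w\in T^\infty$.
\end{lm}

\begin{proof}
Let $y\in\overline H_e(G)$. We compute the columns of $\theta_1(y)$ by
(\ref{e-col}), identifying $H_{e-1}(G;M)$ with $H_{e-1}(\Gamma;M)$ by
Proposition~\ref{p-aff}.1. The sequence defining $\beta$ contains, for each
$k\ge0$, the sequence of $G$-submodules
\[0\to M\to\Z\ep_k\oplus M\to\Z\ep_k\to0.\]
For $k\ge1$, the group $G$ acts on it through $\Gamma$. Since $y$ dies in
$H_e(\Gamma)$, column $k$ is zero. For $k=0$ the sequence is (\ref{e-seq}), so
column $0$ is $\pm\rho_{e-1}(\partial y)\in T^\infty$. Finally,
$\rho_{e-1}\partial$ is bijective by Propositions~\ref{p-aff}.2 and~\ref{p-tor}.
\end{proof}

\begin{thm}\label{t-sus}
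One has $\deg H_n\le0$ for $0<n<e$. If $e$ is finite, then $\theta_1:H_e\to\g$
is bijective modulo $\pol_0$, and its stable image contains all $tE_{ij}$ with
$t\in T$ and $i\ne j$.
\end{thm}

\begin{proof}
By Lemma~\ref{l-col}, the stable image of $\theta_1$ contains $tE_{10}$, hence
by relabelling every $tE_{ij}$ with $i\ne j$. Its cokernel has degree at most
$0$ by Lemma~\ref{l-gl}.2.

We prove the remaining assertions by induction on $n\le e$. Put $K=P_n$ if
$n<e$, and $K=P_e\cap\Ker\theta_1$ if $n=e$. By (\ref{e-kun}) and the induction
hypothesis, $H_n/P_n$ has degree at most $0$. So it suffices to show that
$\deg K\le0$.

Let $x\in K(\Z^r)$, viewed in $H_n(G)$, and let $v\in\Z^r$. The transvection
$h=1+v\ep_0^*$ normalises $G$ and induces the identity on the quotient $\Gamma$.
Thus $y=h_*x-x$ lies in $\overline H_n(G)$. If $n<e$, this group is zero by
Propositions~\ref{p-tor} and~\ref{p-aff}.2. If $n=e$, then
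$\theta_1(y)=h\theta_1(x)h^{-1}-\theta_1(x)=0$, so $y=0$ by Lemma~\ref{l-col}.

Relabelling the index $0$, we see that the stable class of $x$ is fixed by
$1+v\ep_k^*$ for all $v\in\Z^r$ and $k>r$. The group generated by these
transvections fixes the standard inclusion $\Z^r\to\Z^s$ and permutes its
retractions transitively. Any split injection $u:\Z^r\to\Z^s$ becomes the
standard one after an automorphism of $\Z^s$. Hence $\br{u,f}$ does not depend
on $f$, and Proposition~\ref{p-prim}.2 gives $\deg K\le0$.
\end{proof}

With Lemmas~\ref{l-deg}.2 and~\ref{l-gl}.3, this proves Theorem~\ref{thS}. In
particular the integer $e$ of this section is that of Theorem~\ref{thD}, and
Corollary~\ref{c-bound} gives
\begin{equation}\label{e-bound}
\deg H_n\le2\lfloor n/e\rfloor\qquad(n>0).
\end{equation}

\subsection{Homology of congruence groups in higher degrees}\label{s-main}

\begin{thm}\label{t-top}
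Suppose that $e$ is finite. For every $m\ge1$, the map $\theta_m:H_{me}\to D^m$
is bijective modulo $\pol_{2m-2}$.
\end{thm}

\begin{proof}
The case $m=1$ is Theorem~\ref{t-sus}. Let $m\ge2$, and assume the result for
smaller values.

\emph{Surjectivity.} Let $w=t_1E_{i_1j_1}\otimes\dots\otimes t_mE_{i_mj_m}$ be
generic. By Theorem~\ref{t-sus} and relabelling, there are pairwise disjoint
finite sets $S_k\ni i_k,j_k$ and classes $x_k\in H_e(\Z^{S_k})$ with
$\theta_1(x_k)=t_kE_{i_kj_k}$. (Here $H_e(\Z^{S_k})$ is the value of the functor
$H_e$.) Let $x\in(H_{me})_\infty$ be the image of $x_1\times\dots\times x_m$
under block sum.

By (\ref{e-add}), the restriction of $\theta$ to $\prod_k\Gamma(\Z^{S_k})$ is a
sum of $m$ classes, one pulled back from each factor. Expand its $m$-th power. A
monomial which omits one of the classes vanishes on $x_1\times\dots\times x_m$,
because each $x_k$ has positive degree. By graded commutativity, the other $m!$
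monomials give $\theta_m(x)=\pm N(w)$, where $N:\g^{\otimes m}\to D^m$ is the
norm.

The subfunctor $U=N^{-1}(\mathrm{Im}\,\theta_m)$ of $\g^{\otimes m}$ therefore
contains the generic elements stably. By Lemma~\ref{l-gl}, both
$\g^{\otimes m}/U$ and the cokernel of $N$ lie in $\pol_{2m-2}$. Hence so does
the cokernel of $\theta_m$.

\emph{Injectivity.} Here ``injective'' and ``bijective'' are meant modulo
$\pol_{2m-2}$. Since $\deg P_{me}\le2\le2m-2$, the map
$\bar\Delta:H_{me}\to W_{me}$ is injective. By (\ref{e-bound}), the $\Tor$ terms
of (\ref{e-kun}) for $n=me$ have degree at most $2m-2$. So do the terms
$H_i\otimes H_j$ with $i$ not divisible by $e$. The cross product
\[\kappa:\bigoplus_{\substack{a+b=m\\ a,b>0}}H_{ae}\otimes H_{be}\to W_{me}\]
is therefore bijective. Evaluation on the classes $\theta^a\times\theta^b$
defines a map
\[\psi:W_{me}\to\bigoplus_{\substack{a+b=m\\ a,b>0}}\g^{\otimes m}.\]
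Every component of $\psi\bar\Delta$ is $\theta_m$, so it suffices to show that
$\psi$ is injective. Now $\psi\kappa$ is, up to signs, the direct sum of the
composites
\[H_{ae}\otimes H_{be}\xrightarrow{\ \theta_a\otimes\theta_b\ }D^a\otimes D^b
\xrightarrow{\ \iota\ }\g^{\otimes m}.\]
The first arrow is bijective by the induction hypothesis, (\ref{e-bound}) and
Lemma~\ref{l-deg}.4. Likewise $N\otimes N:S^a\otimes S^b\to D^a\otimes D^b$ is
bijective by Lemmas~\ref{l-gl}.1 and~\ref{l-deg}.4. The composite
$\iota\circ(N\otimes N)$ is the norm of the subgroup $\Sy_a\times\Sy_b$ of
$\Sy_m$, which is injective by Lemma~\ref{l-gl}.1. Hence $\iota$ is injective,
and so is $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
Assertion 1 is (\ref{e-bound}). For assertion 2, the two maps
\[H_{me}\xrightarrow{\ \theta_m\ }D^m\xleftarrow{\ N\ }S^m
=\big(\gl(T)^{\otimes m}\big)_{\Sy_m}\]
are bijective modulo $\pol_{2m-2}$, by Theorem~\ref{t-top} and
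Lemma~\ref{l-gl}.1.

By Lemma~\ref{l-gl}.3, it follows that $H_{me}$ has degree exactly $2m$ if
$T^{\otimes m}\ne0$, and degree at most $2m-2$ otherwise. Recall that $T\ne0$.
If $T$ is a divisible torsion group, then $T^{\otimes m}=0$ exactly when
$m\ge2$. If it is not, then $T\otimes k\ne0$ for $k=\Q$ or for some
$k=\mathbb F_p$, and all tensor powers of $T$ are nonzero. This proves
assertion 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C.~Bahran, \emph{Regularity and stable ranges of $FI$-modules},
arXiv:2203.06698.

\bibitem{Be} S.~Betley, \emph{Homology of $Gl(R)$ with coefficients in a functor
of finite degree}, J. Algebra 150 (1992), 73--86.

\bibitem{Cal} F.~Calegari, \emph{The stable homology of congruence subgroups},
Geom. Topol. 19 (2015), 3149--3191.

\bibitem{Ch} R.~Charney, \emph{On the problem of homology stability for
congruence subgroups}, Comm. Algebra 12 (1984), 2081--2123.

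\bibitem{CE} T.~Church and J.~S.~Ellenberg, \emph{Homology of $FI$-modules},
Geom. Topol. 21 (2017), 2373--2418.

\bibitem{CEFN} T.~Church, J.~S.~Ellenberg, B.~Farb and R.~Nagpal,
\emph{$FI$-modules over Noetherian rings}, Geom. Topol. 18 (2014), 2951--2984.

\bibitem{CMNR} T.~Church, J.~Miller, R.~Nagpal and J.~Reinhold, \emph{Linear and
quadratic ranges in representation stability}, Adv. Math. 333 (2018), 1--40.

\bibitem{Dj} A.~Djament, \emph{De l'homologie stable des groupes de congruence},
arXiv:1707.07944.

\bibitem{DV} A.~Djament and C.~Vespa, \emph{Foncteurs faiblement polynomiaux},
Int. Math. Res. Not. (2019), 321--391; arXiv:1308.4106.

\bibitem{EML} S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, II},
Ann. of Math. 60 (1954), 49--139.

\bibitem{KST} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Algebraic $K$-theory and
descent for blow-ups}, Invent. Math. 211 (2018), 523--577; arXiv:1611.08466.

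\bibitem{Pu} A.~Putman, \emph{Stability in the homology of congruence
subgroups}, Invent. Math. 202 (2015), 987--1027.

\bibitem{Qu} D.~Quillen, \emph{Characteristic classes of representations}, in
Algebraic $K$-theory, Lecture Notes in Math. 551, Springer, 1976, 189--216.

\bibitem{Su} A.~A.~Suslin, \emph{Excision in integer algebraic $K$-theory},
Trudy Mat. Inst. Steklov. 208 (1995), 290--317.

\bibitem{SW} A.~A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic
$K$-theory}, Ann. of Math. 136 (1992), 51--122.

\bibitem{Ta} G.~Tamme, \emph{Excision in algebraic $K$-theory revisited},
Compos. Math. 154 (2018), 1801--1814.

\end{thebibliography}

\end{document}
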